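\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\p{\mathbb P}
\def\F{\mathcal F}
\def\H{\mathcal H}
\def\M{\mathcal M}
\def\D{\mathcal D}
\def\N{\mathcal N}
\def\d{\,\mathrm d}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Hypothesis}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{\textbf{Almost sure singularity formation in the C\'ordoba--C\'ordoba--Fontelos equation with transport noise}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the C\'ordoba--C\'ordoba--Fontelos equation with Stratonovich transport noise of arbitrary strength. Alonso-Or\'an, Granero-Belinch\'on, Miao and Tang proved that sufficiently steep data blow up with high probability. We show that every nonzero, nonnegative, integrable smooth datum on the line blows up with probability one, with no steepness condition. The same holds for every nonconstant smooth datum on the circle. In both cases the lifespan has an exponential tail. For steep data of any sign we make the threshold independent of the amplitude and the failure probability exponentially small. The proofs combine a virial identity with a pathwise Riccati inequality, valid on intervals where the Brownian path barely moves.
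\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the lifespan of smooth solutions to
\begin{equation}\label{eq:main}
\mathrm dv+(\H v)\partial_xv\d t=\sigma(x)\partial_xv\circ\mathrm dW(t),\qquad v(0)=v_0,
\end{equation}
on $\R$ or on $\T=\R/2\pi\mathbb Z$. Here $W$ is a real Brownian motion, $\sigma$ is smooth, and
\[
\H f(x)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{f(y)}{y-x}\d y .
\]
For $\sigma=0$ this is the C\'ordoba--C\'ordoba--Fontelos (CCF) equation.

\subsection{Motivation: can the noise keep a solution smooth?}

Blow-up without noise was discovered in \cite{CCF1}, extended in \cite{CCF2}, and reproved by real-variable methods in \cite{Kis,SV}. Silvestre and Vicol \cite{SV} follow a global maximum of $v$ along its characteristic $z(t)$. They show that the \emph{nonlocal steepness} $M(t)=\Lambda v(t,z(t))$, with $\Lambda=(-\partial_x^2)^{1/2}$, satisfies
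\begin{equation}\label{eq:det}
M'\ge\tfrac12M^2 .
\end{equation}
The solution therefore breaks down by time $2/M_0$, however small $M_0=M(0)>0$ is.

For the stochastic CCF equation, a periodic local theory with transport noise is given in \cite{ART}. It is shown in \cite{AMT} that some nonlinear It\^o noises prevent blow-up, while linear ones allow it with positive probability. The closest work to ours is that of Alonso-Or\'an, Granero-Belinch\'on, Miao and Tang \cite{AGMT}. For \eqref{eq:main} on the line, they prove that the lifespan $\tau^*$ satisfies
\begin{equation}\label{eq:AGMT}
\p\bigl(\tau^*\le 8/M_0\bigr)\ge1-\varepsilon
\quad\text{if}\quad M_0>C^*(\sigma,\|v_0\|_{L^\infty},\varepsilon),
\end{equation}
with a threshold of order $1/\varepsilon$; see \cite[Theorem 2.2]{AGMT}. This says nothing about data of moderate steepness, and it does not give probability one for any datum. Since transport noise can delay singularities in other equations \cite{FGL}, it is natural to ask:
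\begin{quote}
\textbf{Question:} \emph{If the noise is strong compared with the datum, can the solution remain smooth for all time with positive probability?}
\end{quote}
For the inviscid Burgers equation, almost sure shock formation was proved in \cite{ABT} for affine $\sigma$. General coefficients were left open there because of the Stratonovich drift. The obstacle for \eqref{eq:main} is of the same kind. The It\^o correction in the equation for $M$ is of order $M$ and has no sign, so it can outweigh $\frac12M^2$ when $M$ is small.

\subsection{Quiet intervals and recurrence}

We answer the question in the negative for nonnegative integrable data on the line and for all nonconstant periodic data. There are two steps.

First, we remove the noise by the transformation of Doss and Sussmann \cite{Doss,Sus}. We show that \eqref{eq:det} survives, pathwise, on an interval where the oscillation of $W$ is small. The required smallness involves no derivative of the solution. On the line it depends on the $L^2$ norm, but only logarithmically. Consequently, whenever $M\ge\mu>0$ and this norm is under control, there is a fixed chance of blow-up within time $3/\mu$.

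Second, we show that the solution keeps returning to such states. On the line this rests on the following virial identity for the deterministic flow:
\begin{equation}\label{eq:virial0}
\frac{\mathrm d}{\mathrm dt}\int x^2v\d x=-\|xv\|_{\dot H^{1/2}}^2-\frac1{2\pi}\Bigl(\int v\d x\Bigr)^2 .
\end{equation}
For Schwartz $\sigma$, the noise adds only bounded terms to this identity. The mass $m=\int v$ is therefore bounded in time average, and $M\ge\|v_0\|_{L^\infty}^2/(\pi m)$ when $v\ge0$. On the circle we instead apply the Riccati inequality at a \emph{minimum}, where it is a damping inequality.

Identity \eqref{eq:virial0} is related to the weighted inequalities of \cite{CCF1,CCF2} and to the dissipation of mass used in \cite{SV}. De Bouard and Debussche \cite{dBD} paired a virial identity with a support argument to obtain blow-up with positive probability for a stochastic Schr\"odinger equation. Passing from recurrence to an almost sure statement is the classical Lyapunov and small-set argument \cite{MT}.

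\section{Notation, background and main results}

\subsection{Notation and the maximal solution}

Periodic functions are regarded as functions on $\R$, and integrals without limits are over $\R$. The symbols of $\H$ and $\Lambda$ are $\mathrm i\operatorname{sgn}\xi$ and $|\xi|$. Thus $\Lambda=-\partial_x\H$ and
\[
\Lambda f(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(x)-f(y)}{(x-y)^2}\d y,\qquad
\|f\|_{\dot H^{1/2}}^2\triangleq\int f\Lambda f=\frac1{2\pi}\iint\frac{(f(x)-f(y))^2}{(x-y)^2}\d x\d y ,
\]
the second formula being used for $f\in H^1(\R)$. The filtration $(\F_t)$ satisfies the usual conditions, and $W$ is an $(\F_t)$-Brownian motion.

\begin{Hypothesis}\label{hyp}
Throughout, $s>7/2$ and $v_0\in H^s$ is deterministic and nonconstant. On the line $\sigma$ is a Schwartz function; on the circle $\sigma\in C^\infty(\T)$.
\end{Hypothesis}

We write
\[
u\triangleq\H v,\qquad \omega\triangleq\sup v_0-\inf v_0 .
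\]
On the line, $\|v_0\|_{L^\infty}\le\omega$, with equality if $v_0\ge0$. Constants $C\ge1$ depend only on $\sigma$, and constants $B\ge1$ only on $\sigma$ and $\omega$.

We use two results of \cite{AGMT} on the line.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item (\cite[Theorem 2.1]{AGMT}.) There is a unique maximal solution $(v,\tau^*)$. It is adapted, belongs to $C([0,\tau^*);H^s)$, and satisfies the It\^o form of \eqref{eq:main} in $C_b^1$. On $\{\tau^*<\infty\}$, both $\|v\|_{H^s}$ and $\|\partial_xv\|_{L^\infty}+\|\Lambda v\|_{L^\infty}$ are unbounded as $t\uparrow\tau^*$.
\item (\cite[Lemma 5.1]{AGMT}.) For $t<\tau^*$, the equation
\[
\mathrm d\phi=u(t,\phi)\d t-\sigma(\phi)\circ\mathrm dW,\qquad\phi(0,x)=x,
\]
defines a jointly continuous flow of increasing $C^1$ diffeomorphisms, and $v(t,\phi(t,x))=v_0(x)$.
\end{enumerate}
On the circle, $(v,\tau^*)$ denotes any maximal $H^s$ solution; for periodic local theory see \cite{ART}. The proof of (F2) uses only the boundedness of $v$, $u$, $\sigma$ and their derivatives, so it applies on the circle as well.

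Stochastic calculations are made up to the times $n\wedge\inf\{t:\|v(t)\|_{H^s}\ge n\}$, after which we let $n\to\infty$. Bounded integrands are extended by zero after $\tau^*$.

If $x_0$ is a critical point of $v_0$, then $z(t)\triangleq\phi(t,x_0)$ is a critical point of $v(t)$, and we put
\[
M(t)\triangleq\Lambda v(t,z(t)),\qquad M_0\triangleq M(0).
\]
Unless we say otherwise, $x_0$ is a global maximum point. In that case so is $z(t)$, and $M(t)>0$.

\subsection{Statement of the main results}

\begin{Theorem}[Almost sure blow-up on the line]\label{thm:line}
Let $0\le v_0\in H^s(\R)\cap L^1(\R)$. Then $\tau^*<\infty$ almost surely. More precisely, there are $c=c(\sigma,\omega)>0$ and $T_1=T_1(\sigma,v_0)<\infty$ such that
\begin{equation}\label{eq:tail}
\p(\tau^*>T)\le3\mathrm e^{-cT},\qquad T\ge T_1 .
\end{equation}
If $\int x^2v_0<\infty$, one may take $T_1=1\vee\int x^2v_0$.
\end{Theorem}

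\begin{Theorem}[Almost sure blow-up on the circle]\label{thm:circle}
For every nonconstant $v_0\in H^s(\T)$, we have $\tau^*<\infty$ almost surely, and \eqref{eq:tail} holds with some $c=c(\sigma,\omega)>0$ and $T_1=T_1(v_0)$.
\end{Theorem}

The next result allows data of any sign on the line.

\begin{Theorem}[Data attaining their maximum]\label{thm:steep}
Let $v_0\in H^s(\R)$ have a global maximum at $x_0$.
\begin{enumerate}[label={\rm(\roman*)}]
\item There is $C_\sigma$, depending only on $\sigma$, such that for $0<\delta\le1$ and $M_0\ge C_\sigma/\delta$,
\[
\p\Bigl(\tau^*\le\frac{2+\delta}{M_0}\Bigr)\ge1-\exp\Bigl(-\frac{\delta^2M_0}{C_\sigma}\Bigr).
\]
\item Almost surely on $\{\tau^*<\infty\}$, we have $\limsup_{t\uparrow\tau^*}M(t)(\tau^*-t)\le2$.
\item If $v_0\ge0$, or if $v_0$ has compact support, then $\p(\tau^*<\infty)>0$ for every value of $M_0$.
\end{enumerate}
\end{Theorem}

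\begin{Remark}[Comparison and scope]\leavevmode
\begin{enumerate}[label={\bf(\arabic*)}]
\item \textbf{No size condition.} Theorems~\ref{thm:line} and~\ref{thm:circle} impose no relation between the sizes of $\sigma$ and $v_0$. They also impose no symmetry, and no nondegeneracy of $\sigma$ or of the maximum.
\item \textbf{Relation to \cite{AGMT}.} Theorem~\ref{thm:steep}(i) contains \eqref{eq:AGMT}. For confidence $1-\varepsilon$ and time $3/M_0$, the threshold becomes $C_\sigma(1\vee\log\frac1\varepsilon)$, independently of $\|v_0\|_{L^\infty}$. As $\delta\downarrow0$, the time approaches the deterministic bound $2/M_0$. Part (ii) is the Type-I bound of \cite[Theorem 2.3(i)]{AGMT}, without restriction to the event that $M$ diverges.
\item \textbf{What is not proved.} One would expect almost sure blow-up on the line for every nonconstant datum that attains its maximum. We do not prove this for data taking negative values, nor for nonnegative data outside $L^1$. For these we have only Theorem~\ref{thm:steep}. In the first case $\int x^2v$ has no lower bound, and in the second the truncation in Section~\ref{sec:as} fails.
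\end{enumerate}
\end{Remark}

\subsection{Plan of the paper}

Section~\ref{sec:prelim} contains elementary estimates and the change of variables. Section~\ref{sec:riccati} develops the Riccati inequality and proves Theorem~\ref{thm:steep}. Section~\ref{sec:as} establishes recurrence and proves Theorems~\ref{thm:line} and~\ref{thm:circle}.

\section{Preliminaries}\label{sec:prelim}

We begin with the standard localisation formula for $\Lambda$; compare \cite{LY}.

\begin{Lemma}\label{lem:IMS}
If $a$ is bounded and Lipschitz and $q\in H^1(\R)$, then
\[
\int a^2q\Lambda q=\|aq\|_{\dot H^{1/2}}^2-\frac1{2\pi}\iint\frac{(a(x)-a(y))^2}{(x-y)^2}\,q(x)q(y)\d x\d y .
\]
\end{Lemma}

\begin{proof}
Polarise the formula for the $\dot H^{1/2}$ norm and use
\[
(a_1^2q_1-a_2^2q_2)(q_1-q_2)=(a_1q_1-a_2q_2)^2-(a_1-a_2)^2q_1q_2.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:prob}
Let $S$ be a stopping time, let $\gamma$ be progressive with $|\gamma|\le A$, and let $T,\lambda,\epsilon>0$. On $\{S<\infty\}$,
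\begin{align}
\p\Bigl(\sup_{S\le t\le S+T}\int_S^t\gamma\d W\ge\lambda\Bigm|\F_S\Bigr)&\le\mathrm e^{-\lambda^2/(2A^2T)},\label{eq:gauss}\\
\p\Bigl(\sup_{S\le t\le S+T}|W(t)-W(S)|\le\epsilon\Bigm|\F_S\Bigr)&\ge\mathrm e^{-\pi^2T/(8\epsilon^2)}.\label{eq:ball}
\end{align}
\end{Lemma}

\begin{proof}
The first bound is the exponential martingale inequality. For the second, reduce to $S=0$ and stop the martingale $\mathrm e^{\pi^2t/(8\epsilon^2)}\cos(\pi W(t)/2\epsilon)$ when $|W|$ reaches $\epsilon$.
\end{proof}

Let $\psi_r$, $r\in\R$, be the flow of $\sigma$, so that $\partial_r\psi_r=\sigma(\psi_r)$ and $\psi_0=\mathrm{id}$. Since $\psi_r'\sigma=\sigma\circ\psi_r$, the Stratonovich chain rule shows that
\[
X(t,x)\triangleq\psi_{W(t)}(\phi(t,x))
\]
solves the random ordinary differential equation
\[
\partial_tX=\bigl(\psi_{W(t)}'u(t)\bigr)\bigl(\psi_{-W(t)}(X)\bigr).
\]
Its vector field is continuous on $[0,\tau^*)$ with values in $C_b^2$. Put $Z(t,\rho,x)\triangleq\psi_\rho(X(t,x))$. With $r=\rho+W(t)$, we have
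\begin{equation}\label{eq:Z}
Z=\psi_r(\phi),\qquad\partial_tZ=(\psi_r'u)(\phi),\qquad\partial_\rho Z=\sigma(Z).
\end{equation}
On each path, $\partial_xZ$, its reciprocal, $\partial_t\partial_xZ$ and $\partial_\rho^j\partial_xZ$ are bounded in $x$, locally uniformly in $(t,\rho)\in[0,\tau^*)\times\R$.

We shall write functionals of $v(t)$ as $G(t,-W(t))$, where $G$ is adapted, $C^1$ in $t$ and $C^2$ in $\rho$. For such $G$, It\^o's formula reads
\begin{equation}\label{eq:itoG}
\mathrm dG(t,-W(t))=\bigl(\partial_tG+\tfrac12\partial_\rho^2G\bigr)\d t-\partial_\rho G\d W .
\end{equation}

\begin{Lemma}\label{lem:weight}
On the line, let $p\in C_b^\infty$ and $j\in\{1,2\}$, and assume $v_0^j\in L^1$. Then $v(t)^j\in L^1$ for $t<\tau^*$, and
\[
\mathrm d\int pv^j=\Bigl[\int(pu)'v^j+\frac12\int\bigl(\sigma(\sigma p)'\bigr)'v^j\Bigr]\d t-\Bigl[\int(\sigma p)'v^j\Bigr]\d W .
\]
\end{Lemma}

\begin{proof}
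Apply \eqref{eq:itoG} to $G=\int p(Z)\,\partial_xZ\,v_0^j\d x$, use \eqref{eq:Z}, and change variables by $y=\phi(t,x)$.
\end{proof}

\section{The Riccati mechanism: proof of Theorem~\ref{thm:steep}}\label{sec:riccati}

\subsection{Evolution of the nonlocal steepness}

Let $x_0$ be any critical point of $v_0$. At a time $t<\tau^*$, write $h=y-z(t)$ and $\Phi(y)=v(t,z(t))-v(t,y)$. Define
\begin{align*}
\M_t(r)&\triangleq\frac1\pi\int\Phi(y)\,\frac{\psi_r'(y)}{(\psi_r(y)-\psi_r(z))^2}\d y,\\
\D_t(r)&\triangleq\frac1\pi\int\Phi(y)\,\partial_y\Bigl[\frac{\psi_r'(y)u(y)-\psi_r'(z)u(z)}{(\psi_r(y)-\psi_r(z))^2}\Bigr]\d y .
\end{align*}
Both integrals converge absolutely, because $\Phi$ is bounded and is $O(h^2)$. Note that $\M_t(0)=M(t)$.

\begin{Lemma}\label{lem:evol}
For $t<\tau^*$,
\begin{equation}\label{eq:dM}
\mathrm dM=\bigl(\D_t(0)+\tfrac12\M_t''(0)\bigr)\d t-\M_t'(0)\d W .
\end{equation}
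Moreover, almost surely and for every $S$, the function $t\mapsto\M_t(W(t)-W(S))$ is $C^1$ on $[0,\tau^*)$, with derivative $\D_t(W(t)-W(S))$.
\end{Lemma}

\begin{proof}
Set
\[
G(t,\rho)=\frac1\pi\int\bigl(v_0(x_0)-v_0(x)\bigr)\frac{\partial_xZ(t,\rho,x)}{(Z(t,\rho,x)-Z(t,\rho,x_0))^2}\d x .
\]
Locally in $(t,\rho)$, the kernel and its derivatives $\partial_t$, $\partial_\rho$, $\partial_\rho^2$ are $O((x-x_0)^{-2})$. We may therefore differentiate under the integral. The time derivative of the kernel is
\[
\partial_x\Bigl[\frac{\partial_tZ(x)-\partial_tZ(x_0)}{(Z(x)-Z(x_0))^2}\Bigr].
\]
Changing variables by $y=\phi(t,x)$ and using \eqref{eq:Z}, we find $G=\M_t(\rho+W(t))$ and $\partial_tG=\D_t(\rho+W(t))$. Formula \eqref{eq:itoG} gives \eqref{eq:dM}. Fixing $\rho=-W(S)$ gives the second assertion.
\end{proof}

The next lemma is deterministic, and we drop $t$ from the notation. Its first inequality is due to Silvestre and Vicol \cite[Proposition 3.5]{SV}. We reprove it because we need a weighted version.

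\begin{Lemma}\label{lem:est}\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item At any critical point, $\D(0)\ge\frac12M^2$ and $|\M'(0)|+|\M''(0)|\le C(|M|+\omega)$.
\item At a global maximum or minimum, $|\M'(0)|+|\M''(0)|\le C|M|$.
\item At a global maximum, for $|r|\le1$,
\[
|\M(r)-M|\le C|r|M,\qquad \D(r)\ge\tfrac12M^2-C|r|M\bigl(M+\omega+|u(z)|\bigr).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Step 1: the estimates for $\M$.} We have $\M(r)=\frac1\pi\int k_r\Phi\,h^{-2}\d y$, where
\[
k_r(y)\triangleq\frac{\psi_r'(y)\,h^2}{(\psi_r(y)-\psi_r(z))^2}
=\psi_r'(y)\Bigl(\int_0^1\psi_r'(z+\theta h)\d\theta\Bigr)^{-2}.
\]
For $|r|\le1$, this function is bounded away from zero and has bounded derivatives in $(r,y)$, uniformly in $z$. Also $k_0\equiv1$, and differentiating the last expression gives $k_r'(z)=0$. Hence
\begin{equation}\label{eq:k}
|k_r-1|+|k_r'|\le C|r|,\qquad
\bigl|\partial_r^j\bigl(k_r(y)-k_r(z)\bigr)\bigr|\le C(1\wedge h^2),\quad j=1,2.
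\end{equation}
Splitting off $k_r(z)$ and using $|\Phi|\le\omega$ gives the second bound in (a). At a global extremum $\Phi$ has one sign, so $\frac1\pi\int|\Phi|h^{-2}=|M|$. This gives (b) and the first bound in (c).

\emph{Step 2: a formula for $\D$.} Write $\D=\D_1+\D_2$, where
\[
\D_1=\frac1\pi\int\Phi\,\partial_y\Bigl[k_r\frac{u(y)-u(z)}{h^2}\Bigr]\d y,\qquad
\D_2=\frac{u(z)}\pi\int\Phi\,\partial_y\Bigl[\frac{\psi_r'(y)-\psi_r'(z)}{(\psi_r(y)-\psi_r(z))^2}\Bigr]\d y .
\]
Introduce the difference quotients
\[
f\triangleq\frac{v(y)-v(z)}h=-\frac\Phi h,\qquad q\triangleq\frac{u(y)-u(z)}h .
\]
Both belong to $H^1(\R)$, also in the periodic case, and $f(z)=0$, $q(z)=-M$. The difference quotient of $\mathrm e^{\mathrm i\xi y}$ has Fourier support between $0$ and $\xi$, and $L^2$ norm $\sqrt{2\pi|\xi|}$. Superposing Fourier modes, we obtain $q=\H f$, and thus $f'=\Lambda q$.

Integrate $\D_1$ by parts on each side of $z$. The boundary terms vanish because $\Phi=O(h^2)$ at $z$ and $\Phi$, $u$ are bounded. Since $v'/h=f'+f/h$, we get
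\begin{equation}\label{eq:D1}
\D_1=\frac1\pi\int k_r\,q\Lambda q\d y+\frac1\pi\int k_r\frac{fq}h\d y .
\end{equation}
The classical identity $2\H(f\H f)=(\H f)^2-f^2$, evaluated at $z$, yields
\begin{equation}\label{eq:cotlar}
\frac1\pi\int\frac{fq}h\d y=\frac12M^2 .
\end{equation}
At $r=0$ we have $\D_2=0$, so $\D(0)=\frac1\pi\|q\|_{\dot H^{1/2}}^2+\frac12M^2$. This completes (a).

\emph{Step 3: the perturbation.} At a global maximum, $0\le\Phi\le\omega$. Therefore
\[
\|q\|_{L^2}^2=\|f\|_{L^2}^2=\int\Phi^2h^{-2}\le\pi\omega M .
\]
Apply Lemma~\ref{lem:IMS} with $a=\sqrt{k_r}$. By \eqref{eq:k}, the kernel in that lemma is at most $Cr^2(1\wedge|x-y|^{-2})$. Young's convolution inequality then gives
\[
\int k_rq\Lambda q\ge-Cr^2\|q\|_{L^2}^2\ge-C|r|\omega M .
\]
By \eqref{eq:cotlar} and $|k_r(y)-k_r(z)|\le C|r||h|$, the second term in \eqref{eq:D1} is at least
\[
\tfrac12k_r(z)M^2-C|r|\,\|f\|_{L^2}\|q\|_{L^2}\ge\tfrac12M^2-C|r|M(M+\omega).
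\]
Finally, $|\psi_r''|\le C|r|$, so the derivative appearing in $\D_2$ is bounded by $C|r|h^{-2}$. Hence $|\D_2|\le C|r|\,|u(z)|M$, and (c) follows.
\end{proof}

\subsection{Steep data}

\begin{Lemma}\label{lem:compare}
Let $x_0$ be a critical point, and let $S\le S'\le\tau^*$ be stopping times. Suppose that $M>0$ and $|\M_t'(0)|+|\M_t''(0)|\le C_1M$ on $[S,S')$. Set $\gamma=-\M_t'(0)/M$ on this interval and $\gamma=0$ elsewhere, and define
\[
C_2=\tfrac12(C_1+C_1^2),\qquad E(t)=\exp\Bigl(\int_S^t\gamma\d W-C_2(t-S)\Bigr).
\]
Then, for $S\le t<S'$,
\begin{equation}\label{eq:compare}
M(t)\ge M(S)E(t),\qquad\int_t^{S'}E(t')\d t'\le\frac{2E(t)}{M(t)} .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:dM} and It\^o's formula, $Y=E/M$ is $C^1$, and
\[
-(\log Y)'=\frac{\D_t(0)}M+\frac{\M_t''(0)}{2M}-\frac{\gamma^2}2+C_2\ge\frac M2 .
\]
Thus $Y'\le-E/2$. Both claims follow, since $Y>0$.
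\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steep}(i) and (ii)]
By Lemma~\ref{lem:est}(b), Lemma~\ref{lem:compare} applies with $S=0$, $S'=\tau^*$ and $C_1=C_1(\sigma)$. Let $T=(2+\delta)/M_0$. If $\tau^*>T$, then \eqref{eq:compare} at $t=0$ gives
\[
\min_{[0,T]}\log E\le-\log(1+\delta/2)\le-\delta/3 .
\]
If $M_0\ge18C_2/\delta$, then $C_2T\le\delta/6$. Hence $\int_0^t\gamma\d W\le-\delta/6$ for some $t\le T$. By \eqref{eq:gauss}, this has probability at most $\exp(-\delta^2M_0/(216C_1^2))$, which proves (i).

The process $E$ is continuous and positive on all of $[0,\infty)$. On $\{\tau^*<\infty\}$, the integral in \eqref{eq:compare} is therefore asymptotic to $E(t)(\tau^*-t)$ as $t\uparrow\tau^*$. This proves (ii).
\end{proof}

\subsection{Quiet intervals}

Here $x_0$ is again a global maximum point.

\begin{Lemma}\label{lem:quiet}
For each $\mu>0$ there is $\epsilon_0=\epsilon_0(\sigma,\omega,\mu)>0$ such that the following holds almost surely, for all $S<\tau^*$ and $\epsilon\le\epsilon_0$. Let $I=[S,S+3/\mu]$, and suppose that
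\[
M(S)\ge\mu,\qquad\sup_{t\in I}|W(t)-W(S)|\le\epsilon .
\]
On the line, suppose also that $\|v(t)\|_{L^2}\le1/\epsilon$ for $t\in I\cap[0,\tau^*)$. Then $\tau^*\le S+3/\mu$.
\end{Lemma}

\begin{proof}
We first bound $u(z)$. On the circle,
\[
|u(z)|=\frac1{2\pi}\Bigl|\int_{-\pi}^\pi\Phi(z+h)\cot\frac h2\d h\Bigr|\le\int_{-\pi}^\pi\frac{\Phi(z+h)}{h^2}\d h\le\pi M .
\]
On the line, split the Hilbert integral at $|h|=1$ and $|h|=1+\epsilon^{-2}$. The inner part is at most $M$. The middle part is at most $\omega\log(1+\epsilon^{-2})$. The outer part is at most $1$, by the Cauchy--Schwarz inequality. In both cases,
\[
|u(z)|\le\pi M+1+\omega\log(1+\epsilon^{-2}).
\]

Let $\widetilde M(t)=\M_t(W(t)-W(S))$. By Lemmas~\ref{lem:evol} and~\ref{lem:est}(c), on $I\cap[0,\tau^*)$ we have $|\widetilde M-M|\le C\epsilon M$ and
\[
\widetilde M'\ge\bigl(\tfrac12-C\epsilon\bigr)M^2-C\epsilon\bigl(1+\omega+\omega\log(1+\epsilon^{-2})\bigr)M .
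\]
For small $\epsilon_0$, this gives $\widetilde M'\ge\frac13\widetilde M^2$ whenever $\widetilde M\ge\mu/2$. Since $\widetilde M(S)=M(S)\ge\mu$, the function $\widetilde M$ increases, and
\[
0<\frac1{\widetilde M(t)}\le\frac1\mu-\frac{t-S}3 .
\]
This is impossible at $t=S+3/\mu$, so $\tau^*\le S+3/\mu$.
\end{proof}

Given $\mu,K>0$, define the random set of times
\begin{equation}\label{eq:G}
\mathcal G\triangleq\bigl\{t<\tau^*:M(t)\ge\mu,\ \|v(t)\|_{L^2}^2\le K\bigr\}.
\end{equation}
On the circle the second condition is omitted. We write $|\mathcal G|$ for its Lebesgue measure.

\begin{Lemma}\label{lem:trials}
On the line, assume $v_0\ge0$; on the circle, make no further assumption. There is $p_0=p_0(\sigma,\omega,\mu,K)\in(0,\frac12]$ with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $S$ is a stopping time with $S\in\mathcal G$ on $\{S<\infty\}$, then $\p(\tau^*\le S+3/\mu\mid\F_S)\ge p_0$ on that event.
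\item For every $T>0$, we have $\p(|\mathcal G|\ge T/2)\le2\mathrm e^{-p_0\mu T/6}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By \eqref{eq:ball}, the condition on $W$ in Lemma~\ref{lem:quiet} has conditional probability at least
\[
b(\epsilon)=\exp\Bigl(-\frac{3\pi^2}{8\mu\epsilon^2}\Bigr).
\]
On the circle nothing more is needed.

On the line, $v\ge0$ implies $(v(x)^2-v(y)^2)(v(x)-v(y))\ge0$. Hence $\int u'v^2=-\int v^2\Lambda v\le0$. Lemma~\ref{lem:weight} with $p=1$ and $j=2$ gives
\[
\|v(t)\|_{L^2}^2\le K+\frac{3B}\mu+\int_S^t\gamma\d W,\qquad|\gamma|\le B,
\]
for $t\in[S,S+3/\mu]$ with $t<\tau^*$. Take $\epsilon$ so small that $K+3B/\mu\le\frac12\epsilon^{-2}$. By \eqref{eq:gauss}, the $L^2$ condition of Lemma~\ref{lem:quiet} then fails with conditional probability at most $\exp(-\mu\epsilon^{-4}/(24B^2))$. Fix $\epsilon\le\epsilon_0$ for which this is at most $b(\epsilon)/2$, and put $p_0=b(\epsilon)/2$.

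(b) Define the stopping times
\[
S_1=\inf\mathcal G,\qquad S_{j+1}=\inf\bigl(\mathcal G\cap[S_j+3/\mu,\infty)\bigr),
\]
with $\inf\varnothing=\infty$. The set $\mathcal G$ is closed in $[0,\tau^*)$, so every finite $S_j$ lies in $\mathcal G$. If $S_{j+1}<\infty$, then $\tau^*>S_j+3/\mu$. Part (a) therefore gives
\[
\p(S_n<\infty)\le(1-p_0)^{n-1}\le2\mathrm e^{-p_0n}.
\]
The intervals $[S_j,S_j+3/\mu)$ cover $\mathcal G$. Thus $|\mathcal G|\ge T/2$ forces $S_n<\infty$ for $n=\lceil\mu T/6\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steep}(iii)]
If $v_0\ge0$, apply Lemma~\ref{lem:trials}(a) with $S=0$, $\mu=M_0$ and $K=\|v_0\|_{L^2}^2$.

Now let $v_0$ be supported in $[\alpha_0,\beta_0]$, and suppose that $\tau^*=\infty$ almost surely. Put $\alpha=\phi(t,\alpha_0)$ and $\beta=\phi(t,\beta_0)$. We claim that there is $M_*=M_*(\sigma,\omega)$ such that, almost surely,
\begin{equation}\label{eq:ext}
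\Lambda v(t,y)\le M_*\qquad\text{for all }t\ge0,\ y\notin(\alpha(t),\beta(t)).
\end{equation}

To prove this, fix a rational $x\notin[\alpha_0,\beta_0]$. It is a critical point of $v_0$; for the moment let $M$ be the steepness along its characteristic. Take $M_*\ge4\omega$. Let $S$ be the first time that $M\ge M_*$, and $S'$ the first later time that $M\le\omega$. By Lemma~\ref{lem:est}(a), Lemma~\ref{lem:compare} applies on $[S,S')$ with $C_1=C_1(\sigma)$.

Suppose that $\p(S<\infty)>0$. If $M_*$ is large, \eqref{eq:gauss} shows that with positive probability $S<\infty$ and $E>\frac12$ on $[S,S+4/M_*]$. On this event, the first inequality in \eqref{eq:compare} gives $S'>S+4/M_*$. But then $\int_S^{S'}E>2/M_*$, contradicting the second inequality. So $S=\infty$ almost surely, and \eqref{eq:ext} follows by continuity.

Let $L=\beta-\alpha$. At distance $1$ from $[\alpha,\beta]$ we have $|u|\le\omega L$. Since $u'=-\Lambda v$, estimate \eqref{eq:ext} gives
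\[
u(\beta)-u(\alpha)\le u(\beta+1)-u(\alpha-1)+2M_*\le2\omega L+2M_* .
\]
Hence $\mathrm dL\le B(1+L)\d t+\gamma\d W$ with $|\gamma|\le C$. Also $\|v\|_{L^2}^2\le\omega^2L$. Gronwall's inequality and \eqref{eq:gauss} yield, for some $c>0$ and all small $\epsilon$,
\[
\p\Bigl(\sup_{t\le3/M_0}\|v(t)\|_{L^2}>1/\epsilon\Bigr)\le\mathrm e^{-c\epsilon^{-4}} .
\]
For small $\epsilon$, this is less than the probability \eqref{eq:ball} with $T=3/M_0$. Lemma~\ref{lem:quiet} at the global maximum, with $S=0$ and $\mu=M_0$, now gives $\p(\tau^*\le3/M_0)>0$. This is a contradiction.
\end{proof}

\section{Almost sure singularity formation}\label{sec:as}

By Lemma~\ref{lem:trials}(b), it remains to show that a surviving solution is very likely to spend half of its time in a set of the form \eqref{eq:G}.

\subsection{A truncated virial estimate}

Let $0\le v_0\in H^s(\R)\cap L^1(\R)$, and put $m(t)\triangleq\int v(t,x)\d x$.

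\begin{Lemma}\label{lem:virial}
There are $B=B(\sigma,\omega)$ and $T_1=T_1(\sigma,v_0)$ such that, for $T\ge T_1$,
\[
\p\Bigl(\int_0^{T\wedge\tau^*}m(t)^2\d t>4\pi(B+2)T\Bigr)\le\mathrm e^{-T/(2B^2)} .
\]
If $\int x^2v_0<\infty$, one may take $T_1=1\vee\int x^2v_0$.
\end{Lemma}

\begin{proof}
Fix a smooth odd function $a$ with $0\le a'\le1$, such that $a(x)=x$ for $|x|\le1$ and $a'(x)=0$ for $|x|\ge2$. For $R\ge1$, set
\[
a_R(x)=Ra(x/R),\qquad p=a_R^2,\qquad Q(t)=\int p\,v(t,x)\d x .
\]

\emph{Step 1: the nonlinear term.} We have $\int(pu)'v=\int p'v\,\H v-\int pv\Lambda v$. Symmetrising the first integral gives
\[
\int p'v\,\H v=-\frac1{2\pi}\iint\frac{p'(x)-p'(y)}{x-y}\,v(x)v(y)\d x\d y .
\]
Together with Lemma~\ref{lem:IMS}, this yields
\begin{equation}\label{eq:virial}
\int(pu)'v=-\|a_Rv\|_{\dot H^{1/2}}^2-\frac1{2\pi}\iint\mathsf K(x,y)\,v(x)v(y)\d x\d y ,
\end{equation}
where
\[
\mathsf K(x,y)\triangleq\frac{p'(x)-p'(y)}{x-y}-\frac{(a_R(x)-a_R(y))^2}{(x-y)^2}.
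\]
On $[-R,R]^2$ we have $\mathsf K=2-1=1$; this is the computation behind \eqref{eq:virial0}. By scaling, $|\mathsf K-1|\le c_0$ everywhere, with an absolute constant $c_0$.

Put $m_R=\int_{|x|>R}v$. Since $v\ge0$ and $p\ge R^2$ for $|x|>R$, we have $m_R\le Q/R^2$. Moreover,
\[
\iint\mathsf K\,v(x)v(y)\d x\d y\ge m^2-2c_0\,m\,m_R\ge\tfrac12m^2-2c_0^2m_R^2 .
\]
As long as $Q\le R^2$, identity \eqref{eq:virial} therefore gives
\[
\int(pu)'v\le-\frac{m^2}{4\pi}+\frac{c_0^2}\pi .
\]

\emph{Step 2: the noise.} Uniformly in $R$, we have $p\le x^2$, $|p'|\le2|x|$, and $p''$ is bounded. Since $\sigma$ is a Schwartz function, $(\sigma p)'$ and $(\sigma(\sigma p)')'$ are bounded in $L^1$ uniformly in $R$. Also $0\le v\le\omega$. Lemma~\ref{lem:weight} with $j=1$ now shows that, as long as $Q\le R^2$,
\begin{equation}\label{eq:dQ}
\mathrm dQ\le\Bigl(B-\frac{m^2}{4\pi}\Bigr)\d t+\mathrm d\N,\qquad\N(t)=\int_0^t\gamma\d W,\quad|\gamma|\le B .
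\end{equation}
The constant $B$ does not depend on $R$, and the bound on $\gamma$ holds at all times.

\emph{Step 3: the choice of $R$.} Take $R^2=2(B+2)T$. Because $v_0\in L^1$, dominated convergence gives
\[
\frac{Q(0)}{R^2}=\int a(x/R)^2v_0(x)\d x\longrightarrow0\qquad(T\to\infty).
\]
Hence there is $T_1\ge1$ such that $Q(0)\le T$ for $T\ge T_1$. Since $Q(0)\le\int x^2v_0$, the value of $T_1$ in the statement is admissible when this moment is finite.

By \eqref{eq:gauss}, the event $\{\sup_{[0,T]}\N\le T\}$ has probability at least $1-\mathrm e^{-T/(2B^2)}$. On this event, integrate \eqref{eq:dQ}. For $t\le T$ with $t<\tau^*$, and until $Q$ first reaches $R^2$, we obtain
\[
Q(t)+\frac1{4\pi}\int_0^tm^2\d t'\le(B+2)T=\frac{R^2}2 .
\]
By continuity, $Q$ does not reach $R^2$ on $[0,T]\cap[0,\tau^*)$, so the estimate holds throughout this interval. Since $Q\ge0$, the lemma follows.
\end{proof}

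\subsection{Conclusion of the proof of Theorem~\ref{thm:line}}

Since $v_0\ge0$ tends to zero at infinity, it attains its maximum $\omega>0$. For $\ell>0$,
\[
M\ge\frac1{\pi\ell^2}\int_{|y-z|\le\ell}(\omega-v)\d y\ge\frac{2\ell\omega-m}{\pi\ell^2}.
\]
Choosing $\ell=m/\omega$ gives $M\ge\omega^2/(\pi m)$. We also have $\|v\|_{L^2}^2\le\omega m$.

With $B$ from Lemma~\ref{lem:virial}, set
\[
m_*=\sqrt{8\pi(B+2)},\qquad\mu=\frac{\omega^2}{\pi m_*},\qquad K=\omega m_* .
\]
Every time $t<\tau^*$ with $m(t)\le m_*$ then belongs to $\mathcal G$. Suppose that $\tau^*>T$ and $\int_0^Tm^2\le4\pi(B+2)T$. By Chebyshev's inequality, these times fill at least half of $[0,T]$. Lemmas~\ref{lem:virial} and~\ref{lem:trials}(b) therefore give
\begin{equation}\label{eq:final}
\p(\tau^*>T)\le\mathrm e^{-T/(2B^2)}+2\mathrm e^{-p_0\mu T/6},\qquad T\ge T_1 .
\end{equation}
The constants $B$, $\mu$ and $p_0$ depend only on $\sigma$ and $\omega$. This proves \eqref{eq:tail}, and letting $T\to\infty$ gives $\tau^*<\infty$ almost surely. \qed

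\subsection{The circle: proof of Theorem~\ref{thm:circle}}

Let $\zeta(t)$ be the characteristic of a global minimum point of $v_0$, and put
\[
N(t)\triangleq-\Lambda v(t,\zeta(t))=\frac1\pi\int\frac{v(t,y)-\min v_0}{(y-\zeta(t))^2}\d y>0 .
\]
Apply \eqref{eq:dM} and Lemma~\ref{lem:est}(a), (b) at this critical point. The drift of $N$ is at most $-\frac12N^2+CN$, and its diffusion coefficient is bounded by $CN$. Using $N^2/(1+N)\ge N-1$, we obtain
\[
\mathrm d\log(1+N)\le\bigl(B-\tfrac12N\bigr)\d t+\mathrm d\N,\qquad\N(t)=\int_0^t\gamma\d W,\quad|\gamma|\le B .
\]
Let $T\ge T_1\triangleq\log(1+N(0))$. On the event $\{\tau^*>T,\ \sup_{[0,T]}\N\le T\}$, it follows that $\int_0^TN\le2(B+2)T$. Hence $N\le N_*\triangleq4(B+2)$ on at least half of $[0,T]$.

At such a time, take $\ell=\pi\wedge\frac{\omega}{\pi N_*}$. Then
\[
\int_{|y-\zeta|\le\ell}(v-\min v_0)\d y\le\pi N_*\ell^2\le\omega\ell,
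\qquad\text{so}\qquad
\int_{|y-\zeta|\le\ell}(\max v_0-v)\d y\ge\omega\ell .
\]
The interval of integration has length at most $2\pi$. By periodicity, the steepness at the transported maximum therefore satisfies
\[
M\ge\frac1{\pi^3}\int_{|y-z|\le\pi}(\max v_0-v)\d y\ge\frac{\omega\ell}{\pi^3}\triangleq\mu .
\]
Thus $|\mathcal G|\ge T/2$ on the event above. Estimate \eqref{eq:gauss} and Lemma~\ref{lem:trials}(b) give \eqref{eq:final} once more, and the theorem follows. \qed

\end{document}
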